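\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ban}[1]{\left\langle #1 \right\rangle}
\newcommand{\Tr}[2]{\ban{\mathcal{F}_{#1},\nu_{#2}}}
\newcommand{\redb}{\mathscr{F}_{H}}
\newcommand{\mtb}{\partial^{*}_{H}}
\newcommand{\weakstarto}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt \vrule height .5pt width 6pt depth 0pt}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
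\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Gauss--Green theorem]{A short proof of the Gauss--Green theorem in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gauss--Green theorem of Comi and Magnani for bounded divergence-measure horizontal fields and sets of finite perimeter in stratified groups, including the sharp trace estimates. It consists of a covering argument and of one identity for mollified fields. The proof also shows that the implicitly defined set on which the divergence is evaluated is the measure theoretic interior, which answers a question of those authors.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Gauss--Green formula equates the divergence of a field in a domain with its flux through the boundary, and it survives when both the domain and the field are very rough. By the work of De Giorgi and Federer,
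\[
\int_E \div F\,dx=\int_{\mathscr F E}F\cdot\nu_E\,d\mathcal H^{n-1}
\]
for every Lipschitz field $F$ and every bounded set $E\subset\R^n$ of finite perimeter, with reduced boundary $\mathscr FE$ and exterior normal $\nu_E$. Vol'pert \cite{Vol} allowed $F$ to be a bounded $BV$ field. Anzellotti \cite{Anz} and Chen and Frid \cite{CF} asked only that $F$ be bounded and $\div F$ be a measure, and worked on Lipschitz domains. For these \emph{divergence-measure fields}, the formula on sets of finite perimeter is due to Chen and Torres \cite{CT}, \v{S}ilhav\'y \cite{Sil05}, and Chen, Torres and Ziemer \cite{CTZ}. Simpler Euclidean proofs can be found in \cite{CP,Sil19}, and versions for RCD spaces in \cite{BCM,BPS}.

Comi and Magnani \cite{CM} proved the theorem in an arbitrary stratified group $\G$. In their formula the divergence is evaluated on a set $E^{1,F}$ which is obtained from a weak$^*$ limit. They ask whether this set can be described geometrically, or at least chosen independently of $F$.

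The purpose of this paper is to give a short proof of their theorem. The proof shows at the same time that $E^{1,F}$ is the set $E^1$ of points where $E$ has density one. In the statement, $\Omega\subset\G$ is open, $\redb E$ is the reduced boundary and $\nu_E$ is the exterior horizontal normal. All definitions are recalled in Section~\ref{s:prel}.

\begin{theorem}[Normal traces]\label{t:main}
Let $F\in\DM^\infty(H\Omega)$ and let $E\subset\Omega$ have finite h-perimeter in $\Omega$. Then $\chi_EF\in\DM^\infty(H\Omega)$, and there are unique functions $\Tr{i}{E},\Tr{e}{E}\in L^\infty(\redb E;|D_H\chi_E|)$ such that
\begin{align}
\div(\chi_EF)&=\chi_{E^1}\div F-\Tr{i}{E}|D_H\chi_E|,\label{e:int}\\
\div(\chi_EF)&=\chi_{E^1\cup\redb E}\div F-\Tr{e}{E}|D_H\chi_E|.\label{e:ext}
\end{align}
They satisfy, $|D_H\chi_E|$-a.e.,
\begin{equation}\label{e:bounds}
|\Tr{i}{E}|\le\|F\|_{\infty,E}\quad\text{and}\quad|\Tr{e}{E}|\le\|F\|_{\infty,\Omega\setminus E}.
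\end{equation}
Moreover, for every mollifier $\rho$ we have, as $\eps\to0$,
\begin{equation}\label{e:chi}
\rho_\eps*\chi_E\weakstarto\chi_{E^1}+\tfrac12\chi_{\redb E}\quad\text{in }L^\infty(\Omega;|\div F|)
\end{equation}
and, in $L^\infty(\Omega;|D_H\chi_E|)$,
\begin{equation}\label{e:traces}
\begin{aligned}
2\ban{\rho_\eps*(\chi_EF),\nu_E}&\weakstarto\Tr{i}{E},\\
2\ban{\rho_\eps*(\chi_{\Omega\setminus E}F),\nu_E}&\weakstarto\Tr{e}{E}.
\end{aligned}
\end{equation}
\end{theorem}

The set $E^1$ is disjoint from $\redb E$, and \eqref{e:chi} determines it up to $|\div F|$-negligible sets. Thus Theorem~\ref{t:main} contains \cite[Theorem~1.3]{CM}, with $E^{1,F}=E^1$, together with the trace estimates of \cite[Section~5]{CM}. By \eqref{e:traces}, the traces are the same as those defined there through pairings (Remark~\ref{r:pairing}). By uniqueness, they are also defined when the hypotheses hold only locally. Integrating \eqref{e:int} and \eqref{e:ext} gives the following formulas.

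\begin{theorem}[Gauss--Green formulas]\label{t:GG}
Let $F\in\DM^\infty_{\rm loc}(H\Omega)$ and let $E\subset\Omega$ have locally finite h-perimeter in $\Omega$. If $\varphi\in C(\Omega)$, $\nabla_H\varphi$ is locally summable and $\supp(\varphi\chi_E)\Subset\Omega$, then
\begin{align*}
\int_{E^1}\varphi\,d\div F+\int_E\ban{F,\nabla_H\varphi}dx&=\int_{\redb E}\varphi\Tr{i}{E}d|D_H\chi_E|,\\
\int_{E^1\cup\redb E}\varphi\,d\div F+\int_E\ban{F,\nabla_H\varphi}dx&=\int_{\redb E}\varphi\Tr{e}{E}d|D_H\chi_E|.
\end{align*}
In particular, if $E\Subset\Omega$, then
\begin{align*}
\div F(E^1)&=\int_{\redb E}\Tr{i}{E}d|D_H\chi_E|,\\
\div F(E^1\cup\redb E)&=\int_{\redb E}\Tr{e}{E}d|D_H\chi_E|.
\end{align*}
\end{theorem}

Let us compare the two proofs. The one in \cite{CM} follows the scheme of \cite{CP}. A smoothing theory for $BV$ functions leads to a Leibniz rule, and so to pairings, traces and three auxiliary sets, all of which depend at first on a subsequence. This dependence is removed in several stages, using that $|\div F|$ is absolutely continuous with respect to the spherical measure $\mathcal S^{Q-1}$ and that the perimeter is represented by $\mathcal S^{Q-1}$ \cite{Amb}. The estimates \eqref{e:bounds} require a separate differentiation argument.

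We start instead from a property of fields which vanish outside $E$: their divergence does not charge the points of density zero, and on the measure theoretic boundary $\mtb E$ it is absolutely continuous with respect to the perimeter (Lemma~\ref{l:cover}). For $\chi_EF$ and $\chi_{\Omega\setminus E}F$ this is already \eqref{e:int} and \eqref{e:ext}, and the traces are Radon--Nikod\'ym densities, so their uniqueness needs no proof. Everything else comes from testing the definition of perimeter with a mollified field (Lemma~\ref{l:dual}). No pairings, Hausdorff measures or auxiliary sets are involved. With $\mtb E$ in place of $\redb E$, the only result we quote beyond basic measure theory is the relative isoperimetric inequality. The standard comparison of the two boundaries is used only in the last step, to put the statement in the form of \cite{CM}. As in \cite{CM}, no blow-up is taken, so we do not need the rectifiability theorem in the recent preprint of Verzellesi \cite{Ver}.

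Several ingredients are borrowed. The use of the group convolution for this problem comes from \cite{CM}, and regularizing the field is a familiar Euclidean device \cite{Anz,DMM,Sil05}. Exploiting $\chi_E^2=\chi_E$ in a product rule goes back to Vol'pert and is central in \cite{CP,CM}. Corollary~\ref{c:half} is proved in \cite{CM} by an argument of Ambrosio and Figalli \cite{AF}. The cutoff functions in Lemma~\ref{l:cover} are of the kind used in \cite[Theorem~3.2]{Sil05} and \cite[Section~4]{CM}. Estimating them by the perimeter is in the spirit of the boxing inequality \cite{KKST}, and the assertion on points of density zero is akin to Lahti's results on the fine boundary \cite{Lah}. To our knowledge, Lemma~\ref{l:cover}, its use in place of the Leibniz rule calculus, and the equality $E^{1,F}=E^1$ are new.

Theorem~\ref{t:main} is proved in Sections~\ref{s:lemmas} and~\ref{s:traces}. In Section~\ref{s:GG} we deduce Theorem~\ref{t:GG} and recover the formulas of \cite{CM} for continuous fields, for absolutely continuous divergence and for sets of Euclidean finite perimeter.

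\section{Preliminaries}\label{s:prel}

\subsection{Stratified groups and horizontal fields}

We refer to \cite{FS} for general background. Let $\G$ be a stratified group with identity $0$, dilations $\delta_r$ and homogeneous dimension $Q$. Its Haar measure $\mu$, also written $dx$, is the Lebesgue measure in graded coordinates. We fix a homogeneous distance $d$. Its open balls $B(x,r)=x\,\delta_rB(0,1)$ have measure $r^Q\mu(B(0,1))$.

We also fix an orthonormal left invariant horizontal frame $X_1,\dots,X_m$. A horizontal field $F=\sum_jF_jX_j$ is identified with the $\R^m$-valued function $(F_1,\dots,F_m)$. In the sense of distributions, we set
\[
\nabla_Hf=(X_1f,\dots,X_mf)\quad\text{and}\quad\div F=\sum_{j=1}^mX_jF_j.
\]
We write $\|F\|_{\infty,A}$ for the essential supremum of $|F|$ on $A$. The letter $C$ denotes constants which depend only on $\G$, $\mu$, $d$ and the frame.

\begin{definition}[Divergence-measure horizontal fields]
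The space $\DM^\infty(H\Omega)$ consists of the bounded measurable horizontal fields $F$ on $\Omega$ for which $\div F$ is a finite signed measure. Thus
\[
\int\phi\,d\div F=-\int\ban{F,\nabla_H\phi}dx\quad\text{for all }\phi\in C_c^\infty(\Omega).
\]
We write $F\in\DM^\infty_{\rm loc}(H\Omega)$ if $F\in\DM^\infty(HU)$ for all open sets $U\Subset\Omega$.
\end{definition}

\subsection{Group convolution}

A \emph{mollifier} is a nonnegative function $\rho\in C_c(B(0,1))$ with $\int\rho\,dx=1$ and $\rho(x)=\rho(x^{-1})$. Put $\rho_\eps=\eps^{-Q}\rho\circ\delta_{1/\eps}$. Functions and measures on $\Omega$ are extended by zero to $\G$. For a finite signed measure $\sigma$ and a bounded measurable function $f$, the convolutions
\begin{align*}
\rho_\eps*\sigma(x)&=\int\rho_\eps(xy^{-1})\,d\sigma(y),\\
\rho_\eps*f(x)&=\int\rho_\eps(xy^{-1})f(y)\,dy=\int\rho_\eps(z)f(z^{-1}x)\,dz
\end{align*}
are continuous, and smooth if $\rho$ is smooth. Moreover $\rho_\eps*f\to f$ in $L^1_{\rm loc}$. Fields are convolved componentwise.

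We use three elementary properties. By Fubini's theorem and the symmetry of $\rho$,
\begin{equation}\label{e:sym}
\int f\,(\rho_\eps*\sigma)\,dx=\int\rho_\eps*f\,d\sigma.
\end{equation}
Since convolution with $\rho_\eps$ is an average of left translations,
\begin{equation}\label{e:comm}
\nabla_H(\rho_\eps*f)=\rho_\eps*\nabla_Hf\quad\text{and}\quad\div(\rho_\eps*G)=\rho_\eps*\div G
\end{equation}
whenever $f$ and $G$ are bounded and the derivatives on the right are finite measures on $\G$. Finally, for $\phi\in C_c(\G)$ we have $\sup_x|\phi(z^{-1}x)-\phi(x)|\to0$ as $z\to0$, so that
\begin{equation}\label{e:unif}
\rho_\eps*(\phi f)-\phi\,(\rho_\eps*f)\to0\quad\text{uniformly on }\G.
\end{equation}

\subsection{Sets of finite h-perimeter}

A measurable set $E\subset\Omega$ has \emph{finite h-perimeter} in $\Omega$ if $D_H\chi_E=(X_1\chi_E,\dots,X_m\chi_E)$ is a finite measure on $\Omega$. We write
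\[
P=|D_H\chi_E|\quad\text{and}\quad D_H\chi_E=-\nu_EP,
\]
where $\nu_E=(\nu_1,\dots,\nu_m)$ has unit length. In other words,
\begin{equation}\label{e:per}
\int_E\div\Phi\,dx=\int\ban{\Phi,\nu_E}dP\quad\text{for all }\Phi\in C_c^\infty(\Omega;\R^m).
\end{equation}
In particular, the fields $\chi_EX_j$ belong to $\DM^\infty(H\Omega)$, with
\begin{equation}\label{e:Xj}
\div(\chi_EX_j)=-\nu_jP.
\end{equation}
The complement $\Omega\setminus E$ has the same perimeter measure and the opposite normal. For $x\in\Omega$ and $r>0$ we set
\[
\theta(x,r)=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}\quad\text{and}\quad p(x,r)=\frac{P(B(x,r))}{r^{Q-1}}.
\]
The function $\theta$ is continuous.

\begin{definition}[Interior, exterior and boundaries]
The sets $E^1$ and $E^0$ consist of the points $x\in\Omega$ at which $\theta(x,r)$ tends to $1$ and to $0$, respectively, as $r\to0$. The \emph{measure theoretic boundary} is $\mtb E=\Omega\setminus(E^0\cup E^1)$. The \emph{reduced boundary} $\redb E$ consists of the points $x\in\Omega$ such that $P(B(x,r))>0$ for all $r>0$ and the $P$-average of $\nu_E$ on $B(x,r)$ converges to a unit vector as $r\to0$.
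\end{definition}

We quote two classical results. The first is proved in \cite{GN} for Carnot--Carath\'eodory balls. The factor $\lambda$ accounts for the bi-Lipschitz equivalence of homogeneous distances.

\begin{theorem}[Relative isoperimetric inequality]
There are $\lambda\ge1$ and $\beta>1$ such that, whenever $B(x,r)\Subset\Omega$,
\begin{equation}\label{e:iso}
\min\{\theta(x,r/\lambda),\,1-\theta(x,r/\lambda)\}\le C\,p(x,r)^\beta.
\end{equation}
\end{theorem}

Here $\beta=Q/(Q-1)$ if $Q>1$, while any $\beta>1$ will do if $\G=\R$. The second result compares the two boundaries.

\begin{theorem}\label{t:red}
We have $\redb E\subset\mtb E$ and $P(\Omega\setminus\redb E)=0$.
\end{theorem}

Both assertions are local, and can be found in \cite[Section~2]{FSSC}. The second one is the differentiation theorem \cite[2.8.17 and 2.9.8]{Fed} for the measure $P$, which is asymptotically doubling by \cite{Amb}.

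\begin{remark}
The choice of homogeneous distance plays no role in Theorem~\ref{t:red}. Asymptotic doubling is a bi-Lipschitz invariant, and the inclusion is De Giorgi's density estimate, which we recall. Let $x\in\redb E$, $B_r=B(x,r)$ and $v(r)=\mu(E\cap B_r)>0$. Cutting off with Lipschitz functions of $d(x,\cdot)$ shows that, for a.e.\ small $r$, the measures $D_H\chi_{E\cap B_r}$ and $D_H\chi_E\res B_r$ differ by at most $Cv'(r)$ in total variation. The first has integral zero, so $P(B_r)\le2|D_H\chi_E(B_r)|\le Cv'(r)$. The isoperimetric inequality for $E\cap B_r$ then gives $v^{1-1/Q}\le Cv'$, whence $r^Q\le Cv(r)$. The same holds for $\Omega\setminus E$.
\end{remark}

\section{Two lemmas on divergence-measure horizontal fields}\label{s:lemmas}

In this section and the next, $E$ has finite h-perimeter in $\Omega$, $\rho$ is a mollifier and $u_\eps=\rho_\eps*\chi_E$. Note that $0\le u_\eps\le1$.

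\subsection{Fields vanishing outside a set of finite h-perimeter}

If a field vanishes outside $E$, then the gradient of a test function needs to be estimated only on $E$. At suitable scales, the volume of $E$ is controlled by its perimeter. This is the idea of the following lemma.

\begin{lemma}\label{l:cover}
If $G\in\DM^\infty(H\Omega)$ vanishes $\mu$-a.e.\ in $\Omega\setminus E$, then
\[
|\div G|(E^0)=0\quad\text{and}\quad|\div G|\res\mtb E\ll P.
\]
\end{lemma}

\begin{proof}
For $x\in\Omega$ put
\[
\kappa(x)=\liminf_{r\to0}\frac{\theta(x,4r)}{p(x,r)+r^2}.
\]
This is a Borel function, since the quotient is Borel in $x$ and left continuous in $r$. It suffices to show that $\kappa<\infty$ on $\mtb E$, that $\kappa=0$ on $E^0$, and that for every $t>0$
\begin{equation}\label{e:kappa}
|\div G|\res\{\kappa<t\}\le Ct\,\|G\|_{\infty,\Omega}\,P.
\end{equation}

\emph{The values of $\kappa$.} If $p(x,r)\to0$ as $r\to0$, then \eqref{e:iso} and the continuity of $\theta$ force $\theta(x,r)$ to tend to $0$ or to $1$. Hence for $x\in\mtb E$ we have $\limsup_{r\to0}p(x,r)>0$, and so $\kappa(x)<\infty$.

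Now let $x\in E^0$ and suppose that $\kappa(x)>0$. Then there is $M>0$ such that
\begin{equation}\label{e:contra}
p(x,r)+r^2\le M\theta(x,4r)\quad\text{for all small }r.
\end{equation}
By \eqref{e:iso}, $\theta(x,r/\lambda)\le CM^\beta\theta(x,4r)^\beta=o(\theta(x,4r))$. Setting $\tau=1/(4\lambda)$, we get $\theta(x,\tau r)\le\tau^3\theta(x,r)$ for all small $r$, so that $\theta(x,\tau^n)=O(\tau^{3n})$ as $n\to\infty$. This is impossible, because \eqref{e:contra} gives $\theta(x,\tau^n)\ge\tau^{2n}/(16M)$.

\emph{Proof of \eqref{e:kappa}.} Let $K\subset\{\kappa<t\}$ be compact. Denote by $K_s$ its open $s$-neighborhood, and take $s$ so small that $K_{4s}\Subset\Omega$. Every $x\in K$ is the center of a ball of radius $r<s$ with
\[
r^{Q-1}\theta(x,4r)\le t\big(P(B(x,r))+r^{Q+1}\big).
\]
By compactness and the Vitali covering lemma, there are finitely many disjoint balls $B(x_k,r_k)$ of this kind such that the balls $B(x_k,3r_k)$ cover $K$. Fix $\eta\in C_c^\infty(B(0,4))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,3)$, and define
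\[
\eta_k(y)=\eta\big(\delta_{1/r_k}(x_k^{-1}y)\big),\qquad\psi_s=1-\prod_k(1-\eta_k).
\]
Then $\psi_s\in C_c^\infty(\Omega)$ and $\chi_K\le\psi_s\le\chi_{K_{4s}}$. Moreover $|\nabla_H\psi_s|\le\sum_k|\nabla_H\eta_k|$ and $|\nabla_H\eta_k|\le Cr_k^{-1}\chi_{B(x_k,4r_k)}$. Since the balls $B(x_k,r_k)$ are disjoint and lie in $K_s$,
\[
\int_E|\nabla_H\psi_s|\,dx\le C\sum_kr_k^{Q-1}\theta(x_k,4r_k)\le Ct\big(P(K_s)+s\,\mu(K_s)\big).
\]
As $G$ vanishes outside $E$, we obtain
\[
|\div G(K)|=\lim_{s\to0}\Big|\int_E\ban{G,\nabla_H\psi_s}dx\Big|\le Ct\,\|G\|_{\infty,\Omega}\,P(K).
\]
By inner regularity this inequality extends to all Borel subsets of $\{\kappa<t\}$, and \eqref{e:kappa} follows.
\end{proof}

In view of \eqref{e:Xj}, the choice $G=\chi_EX_j$ for $j=1,\dots,m$ gives $P(E^0)=0$. The same applies to $\Omega\setminus E$, so that
\begin{equation}\label{e:conc}
P(E^0\cup E^1)=0.
\end{equation}

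\subsection{Mollified fields}

The second lemma is obtained by inserting a mollified field in \eqref{e:per}.

\begin{lemma}\label{l:dual}
If $G\in\DM^\infty(H\Omega)$, then $\chi_EG\in\DM^\infty(H\Omega)$ and, in the sense of distributions on $\Omega$,
\begin{equation}\label{e:dual}
\div(\chi_EG)=\lim_{\eps\to0}\big(u_\eps\div G-\ban{\rho_\eps*G,\nu_E}P\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$, so that $\div(\phi G)=\phi\div G+\ban{G,\nabla_H\phi}\mu$ on $\G$. Take $\eps$ so small that $\overline{B(0,\eps)}\cdot\supp\phi\subset\Omega$. If $\rho$ is smooth, we may choose $\Phi=\rho_\eps*(\phi G)$ in \eqref{e:per}. By \eqref{e:comm} and \eqref{e:sym}, this gives
\[
\int u_\eps\phi\,d\div G+\int u_\eps\ban{G,\nabla_H\phi}dx=\int\ban{\rho_\eps*(\phi G),\nu_E}dP.
\]
Both sides are continuous under uniform convergence of $\rho$, so the identity holds for every mollifier. As $\eps\to0$, the second integral tends to $\int_E\ban{G,\nabla_H\phi}dx$. By \eqref{e:unif}, the third equals $\int\phi\ban{\rho_\eps*G,\nu_E}dP+o(1)$. This proves \eqref{e:dual}. The measures on the right of \eqref{e:dual} have total variation at most $|\div G|(\Omega)+\|G\|_{\infty,\Omega}P(\Omega)$, hence their limit is a finite measure.
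\end{proof}

\begin{corollary}\label{c:half}
As $\eps\to0$, we have $u_\eps\weakstarto1/2$ in $L^\infty(\Omega;P)$.
\end{corollary}

\begin{proof}
For $G=\chi_EX_j$ we have $\chi_EG=G$ and $\rho_\eps*G=u_\eps X_j$. By \eqref{e:Xj}, formula \eqref{e:dual} reads $2u_\eps\nu_jP\to\nu_jP$. Since $|\nu_E|=1$, the only weak$^*$ cluster point of $u_\eps$ is $1/2$.
\end{proof}

\section{Existence and uniqueness of normal traces}\label{s:traces}

We now apply the two lemmas to the fields $F^i=\chi_EF$ and $F^e=\chi_{\Omega\setminus E}F$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first prove the theorem with $\mtb E$ in place of $\redb E$.

\emph{The formulas.} By Lemma~\ref{l:dual}, $F^i$ and $F^e=F-F^i$ belong to $\DM^\infty(H\Omega)$. Apply Lemma~\ref{l:cover} to $F^i$ and $E$, and then to $F^e$ and $\Omega\setminus E$. The measure $\div F^i$ vanishes on $E^0$, the measure $\div F^e$ vanishes on $E^1$, and on $\mtb E$ both are absolutely continuous with respect to $P$. Their sum is $\div F$. Hence there are $T_i,T_e\in L^1(\Omega;P)$ such that
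\begin{equation}\label{e:split}
\div F^i=\chi_{E^1}\div F-T_iP,\qquad\div F^e=\chi_{E^0}\div F+T_eP.
\end{equation}
Adding these equalities, we get
\begin{equation}\label{e:jump}
\chi_{\mtb E}\div F=(T_e-T_i)P.
\end{equation}
Thus \eqref{e:int} and \eqref{e:ext} hold with $\Tr{i}{E}=T_i$ and $\Tr{e}{E}=T_e$. They determine the measures $T_iP$ and $T_eP$, so the traces are unique.

\emph{The limits.} Every sequence $\eps\to0$ has a subsequence along which $u_\eps\weakstarto w$ in $L^\infty(\Omega;|\div F|+P)$ and
\[
\ban{\rho_\eps*F^i,\nu_E}\weakstarto a_i,\qquad\ban{\rho_\eps*F^e,\nu_E}\weakstarto a_e\qquad\text{in }L^\infty(\Omega;P),
\]
for some functions $w$, $a_i$, $a_e$. By Corollary~\ref{c:half}, $w=1/2$ holds $P$-a.e. By \eqref{e:jump}, it also holds $|\div F|$-a.e.\ on $\mtb E$. The measures in \eqref{e:split} are absolutely continuous with respect to $|\div F|+P$, so \eqref{e:dual} for $G=F^i$ and $G=F^e$ becomes
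\[
\div F^i=w\div F^i-a_iP,\qquad0=w\div F^e-a_eP.
\]
Substituting \eqref{e:split}, we find
\[
(1-w)\chi_{E^1}\div F=\big(\tfrac12T_i-a_i\big)P,\qquad w\chi_{E^0}\div F=\big(a_e-\tfrac12T_e\big)P.
\]
In each equality the two sides are mutually singular by \eqref{e:conc}, so they both vanish. Therefore $w=\chi_{E^1}+\frac12\chi_{\mtb E}$ holds $|\div F|$-a.e., while $2a_i=T_i$ and $2a_e=T_e$ hold $P$-a.e. These limits do not depend on the subsequence, which proves \eqref{e:chi} and \eqref{e:traces}.

\emph{The estimates.} At every point,
\[
|\rho_\eps*F^i|\le\|F\|_{\infty,E}\,u_\eps\quad\text{and}\quad|\rho_\eps*F^e|\le\|F\|_{\infty,\Omega\setminus E}\,(1-u_\eps).
\]
Weak$^*$ limits preserve inequalities, so \eqref{e:traces} and Corollary~\ref{c:half} give \eqref{e:bounds}.

\emph{The reduced boundary.} By Theorem~\ref{t:red}, $\redb E\subset\mtb E$ and the set $\mtb E\setminus\redb E$ is $P$-negligible. By \eqref{e:jump}, it is also $|\div F|$-negligible. Hence $\mtb E$ can be replaced by $\redb E$ throughout.
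\end{proof}

\begin{remark}[Relation with pairings]\label{r:pairing}
Let $G$ be a bounded measurable horizontal field and $\phi\in C_c(\Omega)$. By \eqref{e:sym} and \eqref{e:unif},
\[
\int\phi\ban{G,\rho_\eps*D_H\chi_E}dx=-\int\phi\ban{\rho_\eps*G,\nu_E}dP+o(1).
\]
So \eqref{e:traces} shows that the measures $\ban{F^i,\rho_\eps*D_H\chi_E}\mu$ and $\ban{F^e,\rho_\eps*D_H\chi_E}\mu$ converge weakly$^*$ to $-\frac12\Tr{i}{E}P$ and $-\frac12\Tr{e}{E}P$. This is how the traces are defined in \cite{CM}.

We also note that the proof of Lemma~\ref{l:dual} applies verbatim with any $g\in L^\infty(\Omega)$ such that $|D_Hg|(\Omega)<\infty$ in place of $\chi_E$, and $D_Hg$ in place of $-\nu_EP$. Along a subsequence, it gives
\[
\div(gF)=\tilde g\div F+\langle\tilde F,D_Hg\rangle,
\]
where $\tilde g$ and $\tilde F$ are the weak$^*$ limits of $\rho_\eps*g$ in $L^\infty(\Omega;|\div F|)$ and of $\rho_\eps*F$ in $L^\infty(\Omega;|D_Hg|)$. Here $|\tilde F|\le\|F\|_{\infty,\Omega}$, and $\tilde F=F$ a.e.\ with respect to the absolutely continuous part of $|D_Hg|$, because $\rho_\eps*F\to F$ in $L^1_{\rm loc}$. This is the Leibniz rule of \cite[Theorem~1.2]{CM}.
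\end{remark}

\section{Gauss--Green formulas and some special cases}\label{s:GG}

\subsection{Integration by parts}

We first deduce the general formulas stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:GG}]
Theorem~\ref{t:main} applies on every open set $U\Subset\Omega$, so \eqref{e:int} and \eqref{e:ext} hold locally in $\Omega$. Put $K=\supp(\varphi\chi_E)$ and
\[
\sigma=\varphi\div(\chi_EF)+\chi_E\ban{F,\nabla_H\varphi}\mu.
\]
Let $\xi\in C_c^\infty(\Omega)$ and let $\rho$ be smooth. The functions $\rho_\eps*(\xi\varphi)$ converge uniformly to $\xi\varphi$, and their horizontal gradients converge in $L^1$ by \eqref{e:comm}. Testing $\div(\chi_EF)$ with them, we get
\[
\int\xi\,d\sigma=-\int_E\varphi\ban{F,\nabla_H\xi}dx.
\]
The right hand side vanishes when $\xi$ is constant near $K$. Hence $\sigma$ is concentrated on $K$ and $\sigma(K)=0$.

Now insert \eqref{e:int} or \eqref{e:ext} in the definition of $\sigma$. The open set $\{\varphi\ne0\}\setminus K$ is contained in $E^0$, so the terms containing $\div F$ and the trace are concentrated on $K$, and then so is the remaining term. Thus $\sigma(K)=0$ is the required formula. If $E\Subset\Omega$, we may take $\varphi=1$.
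\end{proof}

In two important cases there is only one trace.

\begin{corollary}\label{c:special}
Let $F$ and $E$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item If $F$ is continuous, then $\Tr{i}{E}=\Tr{e}{E}=\ban{F,\nu_E}$ and $|\div F|(\redb E)=0$.
\item If $|\div F|\ll\mu$, then $\Tr{i}{E}=\Tr{e}{E}$ and $|\div F|(E^1\triangle E)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F$ is continuous, then $\rho_\eps*F^i-u_\eps F$ and $\rho_\eps*F^e-(1-u_\eps)F$ tend to zero locally uniformly in $\Omega$. So (1) follows from \eqref{e:traces}, Corollary~\ref{c:half} and \eqref{e:jump}. By the Lebesgue density theorem for the doubling measure $\mu$, the sets $\mtb E$ and $E^1\triangle E$ are $\mu$-negligible. Together with \eqref{e:jump}, this gives (2).
\end{proof}

Theorem~\ref{t:GG} and part (2) yield \cite[Theorems~1.4 and~1.5]{CM}. For $F=\nabla_Hu$, part (1) turns Theorem~\ref{t:GG} into Green's identities.

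\subsection{Sets of Euclidean finite perimeter}

We identify $\G$ with $\R^q$ by graded coordinates, and denote by $E^1_{|\cdot|}$ the set of points of $\Omega$ where $E$ has density one with respect to Euclidean balls. Since $\R^q$ is itself a stratified group, Theorem~\ref{t:main} can be applied in both structures.

\begin{corollary}\label{c:eucl}
If $F\in\DM^\infty_{\rm loc}(H\Omega)$ and $E\subset\Omega$ has locally finite Euclidean perimeter in $\Omega$, then $|\div F|(E^1\triangle E^1_{|\cdot|})=0$.
\end{corollary}

\begin{proof}
The statement is local. We may therefore assume that $\Omega$ is bounded, $F\in\DM^\infty(H\Omega)$ and the Euclidean perimeter measure $P_0$ is finite. Let $N$ be the Euclidean exterior normal, let $S_0$ be the Euclidean measure theoretic boundary, and put $S=\mtb E$. The fields $X_j$ have smooth coefficients and zero Euclidean divergence. Hence $F=\sum_jF_jX_j$ is a bounded Euclidean field with the same divergence, and $\nu_jP=(X_j\cdot N)P_0$. In particular,
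\[
P=hP_0,\quad\text{where }h=\Big(\sum_j(X_j\cdot N)^2\Big)^{1/2}.
\]
By \eqref{e:conc} in the two structures, $P$ is concentrated on $S\cap S_0$.

By the Euclidean version of \eqref{e:traces} and the continuity of the coefficients of the $X_j$, both Euclidean traces of $F$ are bounded in absolute value by $2\|F\|_{\infty,\Omega}\,h$. The two versions of \eqref{e:jump} then give $|\div F|\res(S\cup S_0)\ll P$, so that $|\div F|(S\triangle S_0)=0$. Neither $E^1$ nor $E^1_{|\cdot|}$ meets $S\cap S_0$. Outside $S\cup S_0$, the two versions of \eqref{e:int} show that these sets agree $|\div F|$-a.e.
\end{proof}

For such sets, $E^1$ can thus be replaced by $E^1_{|\cdot|}$ in all the formulas above, which gives \cite[Theorems~1.6 and~1.7]{CM}.

\end{document}
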